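\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of sharp decay for the DFS]{A short proof of sharp decay for the discrete fourth-order Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Cheng's sharp time-decay estimates for the discrete fourth-order Schr\"odinger equation on $\Z^d$, for every dimension and every value of the parameter. The fundamental solution is a one-dimensional integral of a Gaussian phase against a product of Bessel functions. Keeping the oscillation of this integral, we obtain the exponents $3/4$ and $7/6$ in dimensions two and three from one pointwise inequality and van der Corput's lemma. The same integral gives both logarithmic lower bounds. Newton polyhedra and stability theorems for oscillatory integrals are not needed.
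\end{abstract}

\maketitle

\section{Introduction}

Fourth-order Schr\"odinger equations on $\R^d$ go back to Karpman and Shagalov \cite{KS00}, and their dispersive estimates to Ben-Artzi, Koch and Saut \cite{BKS00}. On the lattice $\Z^d$, the Laplacian is replaced by
\[
\Delta f(x)=\sum_{j=1}^d\bigl(f(x+e_j)+f(x-e_j)-2f(x)\bigr).
\]
The symbol of $-\Delta$ on $\T^d=[-\pi,\pi]^d$ is $\omega(\xi)^2=\sum_j(2-2\cos\xi_j)$.

The kernel of $e^{it\Delta}$ is a product of one-dimensional kernels, and Stefanov and Kevrekidis \cite{SK05} found its decay rate $|t|^{-d/3}$. Other functions of $\Delta$ do not factor. In low dimensions they have been studied through the singularities of the phase; see \cite{BG17,CI21} for the Klein--Gordon equation and \cite{BCH23} for the wave equation. In high dimensions, You and Zhan \cite{YZ26} and Chen \cite{Chen26} restored the product structure by Fourier inversion in one scalar variable.

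This note concerns the discrete fourth-order Schr\"odinger equation (DFS)
\[
i\partial_tu+\Delta^2u-\gamma\Delta u=0,\qquad (x,t)\in\Z^d\times\R,\quad \gamma\in\R,
\]
whose fundamental solution is
\[
G_{d,\gamma}(x,t)=(2\pi)^{-d}\int_{\T^d}e^{ix\cdot\xi+it(\omega(\xi)^4+\gamma\omega(\xi)^2)}\dd\xi .
\]
The exterior, interior and endpoint parameters are
\[
\mathcal E_d=(-\infty,-8d)\cup(0,\infty),\qquad \mathcal I_d=(-8d,0),\qquad \mathcal B_d=\{-8d,0\}.
\]
After treating $d\le2$ in \cite{C24}, Cheng \cite{C26} proved the following theorem.

\begin{theorem}\label{thm-main}
Let $(\beta,p)$ be as in the table.
\begin{center}\small
\begin{tabular}{@{}llll@{}}\toprule
Dimension & $\gamma\in\mathcal E_d$ & $\gamma\in\mathcal B_d$ & $\gamma\in\mathcal I_d$\\\midrule
$d=1$ & $(1/3,0)$ & $(1/4,0)$ & $(1/3,0)$\\
$d=2$ & $(3/4,0)$ & $(1/2,0)$ & $(1/2,1)$ if $\gamma=-8$, otherwise $(1/2,0)$\\
$d=3$ & $(7/6,0)$ & $(3/4,0)$ & $(1/2,0)$\\
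$d=4$ & $(3/2,1)$ & $(1,0)$ & $(1/2,0)$\\
$d\ge5$ & $((2d+1)/6,0)$ & $(d/4,0)$ & $(1/2,0)$\\\bottomrule
\end{tabular}
\end{center}
Then, with positive constants $C,c,T$ depending only on $d$ and $\gamma$,
\begin{align*}
\sup_{x\in\Z^d}|G_{d,\gamma}(x,t)|&\le C(1+|t|)^{-\beta}\log^p(2+|t|),&&t\in\R,\\
\sup_{x\in\Z^d}|G_{d,\gamma}(x,t)|&\ge c\,|t|^{-\beta}\log^p|t|,&&|t|\ge T.
\end{align*}
\end{theorem}

The proof in \cite{C26}, the only one known to us, estimates the scalar factorization in absolute value. For exterior parameters this falls short when $d=2,3$. There Cheng classifies the degenerate critical points, finds their normal forms, and applies the theorems of Varchenko \cite{V76} and Karpushkin \cite{K84}.

We show that the factorization is sharp in these dimensions too, once its phase is retained. A single inequality for that phase (Lemma \ref{lem-key}) replaces the classification, the normal forms and the stability theory. The factorization also gives the logarithmic upper bound for $d=2$, $\gamma=-8$ at once, and one computation with it gives both logarithmic lower bounds. The only results we quote are van der Corput's lemma and nondegenerate stationary phase.

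\begin{remark}
Several ingredients are borrowed. The factorization and its use for $d\ge4$ come from \cite{YZ26,Chen26,C26}. The dyadic argument at the endpoints, the interior lower bound and the scales of the Knapp examples follow \cite{C26}. The phase $\Psi$ of Section \ref{sec-low} is, up to normalization, the reduced phase that \cite{C26} uses qualitatively at points where no $\cos\xi_j$ vanishes. What we add is an estimate for it that stays uniform as the cosines tend to zero. The Bessel approximation is Debye's; see \cite[Chapter VIII]{W44}, and \cite{Kr11,Guo24} for uniform error terms. The integrability of Bessel products for $d\ge3$ is also used in \cite{KM19,MR26}. We prove all of these ingredients in the form needed.
\end{remark}

Section \ref{sec-factor} sets up the factorization. The upper bounds occupy Sections \ref{sec-high} and \ref{sec-low}, and the lower bounds Section \ref{sec-sharp}. The Appendix states the two quoted results and proves the Bessel estimate.

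\section{Scalar Fourier factorization}\label{sec-factor}

Put
\[
m=d+\frac\gamma4,\qquad E(\xi)=m-\sum_{j=1}^d\cos\xi_j,\qquad \phi=\frac{E^2}2,\qquad\lambda=8t .
\]
Then $t(\omega^4+\gamma\omega^2)=\lambda\phi-t\gamma^2/4$. Hence $|G_{d,\gamma}(x,t)|=|K(x)|$, where
\[
K[\psi](x)=(2\pi)^{-d}\int_{\T^d}e^{i(x\cdot\xi+\lambda\phi(\xi))}\psi(\xi)\dd\xi,\qquad K=K[1].
\]
We write $\|K\|=\sup_x|K(x)|$. Since $|K|\le1$ and $G_{d,\gamma}(x,-t)=\overline{G_{d,\gamma}(-x,t)}$, it is enough to consider large positive $\lambda$. Translating $\xi$ by $(\pi,\dots,\pi)$ shows that $m$ and $-m$ give the same $|K|$, so we take $m\ge0$. The sets $\mathcal E_d,\mathcal B_d,\mathcal I_d$ then correspond to $m>d$, $m=d$ and $m<d$. By symmetry we may assume $x_1\ge\dots\ge x_d\ge0$ in upper bounds. Implicit constants may depend on $d$, $m$ and fixed cutoffs, but never on $x$ or $\lambda$.

Let $J_n(r)=(2\pi)^{-1}\int_{-\pi}^\pi e^{i(r\sin y-ny)}\dd y$ be the Bessel function, so that $|J_n(-r)|=|J_n(r)|\le1$. For $a\in C_c^\infty(\R)$ define
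\[
a_\lambda(s)=\Bigl(\frac{i\lambda}{2\pi}\Bigr)^{1/2}\int_\R e^{-i\lambda(\alpha-s)^2/2}a(\alpha)\dd\alpha,
\qquad
I_a(x)=\int_\R e^{i\lambda(m\alpha-\alpha^2/2)}a(\alpha)\prod_{j=1}^dJ_{x_j}(\lambda\alpha)\dd\alpha .
\]

\begin{lemma}\label{lem-factor}
We have $|K[a_\lambda(E)](x)|=(\lambda/2\pi)^{1/2}|I_a(x)|$. Each derivative of $a_\lambda$ is bounded uniformly in $\lambda$, and $a_\lambda=1+O(\lambda^{-N})$ for every $N$ on any interval where $a=1$. In particular, if $a=1$ on $[m-d,m+d]$, then
\begin{equation}\label{eq-factor}
|K(x)|=(\lambda/2\pi)^{1/2}|I_a(x)|+O(\lambda^{-N}).
\end{equation}
\end{lemma}

\begin{proof}
Expanding the square gives
\[
e^{i\lambda E^2/2}a_\lambda(E)=\Bigl(\frac{i\lambda}{2\pi}\Bigr)^{1/2}\int_\R e^{i\lambda(\alpha E-\alpha^2/2)}a(\alpha)\dd\alpha .
\]
The first claim follows from Fubini's theorem and $(2\pi)^{-1}\int_{-\pi}^{\pi} e^{i(ny-r\cos y)}\dd y=(-i)^nJ_n(r)$. Next, $\widehat{a_\lambda}(\zeta)=e^{i\zeta^2/2\lambda}\widehat a(\zeta)$. This bounds the derivatives of $a_\lambda$, and Taylor expansion of the exponential gives $a_\lambda=\sum_{k<N}(2i\lambda)^{-k}a^{(2k)}/k!+O(\lambda^{-N})$ uniformly on $\R$.
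\end{proof}

For $\alpha>v\ge0$ let
\[
\theta_v(\alpha)=\sqrt{\alpha^2-v^2}-v\arccos(v/\alpha),\qquad\text{so that}\qquad \theta_v'(\alpha)=\sqrt{1-v^2/\alpha^2}.
\]
Note that $\theta_{\lambda v}(\lambda\alpha)=\lambda\theta_v(\alpha)$. Debye's approximation to $J_n$ is
\[
W_n(r)=\sqrt{2/\pi}\,(r^2-n^2)^{-1/4}\cos\bigl(\theta_n(r)-\pi/4\bigr)\quad(r>n),\qquad W_n(r)=0\quad(r\le n).
\]

\begin{lemma}\label{lem-bessel}
Let $n\ge0$ be an integer, $r\ge1$ and $u=|r-n|>0$. Then $|W_n(r)|\le(ru)^{-1/4}$ and
\begin{align}
|J_n(r)|&\lesssim r^{-1/4}(u+r^{1/3})^{-1/4},\label{eq-size}\\
|J_n(r)-W_n(r)|&\lesssim (ru)^{-1/4}\min\{1,r^{1/2}u^{-3/2}\}.\label{eq-debye}
\end{align}
\end{lemma}

The proof is in Appendix \ref{app-bessel}. Since $\prod_j|J_{x_j}|\le\sum_j|J_{x_j}|^d$, the bound \eqref{eq-size} gives, for $R\ge1$,
\begin{equation}\label{eq-product}
\int_{R\le|r|\le2R}\prod_{j=1}^d|J_{x_j}(r)|\dd r\lesssim R^{-d/4}\int_0^R\frac{\dd u}{(u+R^{1/3})^{d/4}}
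\lesssim\begin{cases}R^{1-d/2},&d\le3,\\ R^{-1}\log(2R),&d=4,\\ R^{(1-d)/3},&d\ge5.\end{cases}
\end{equation}

\section{High-dimensional upper bounds}\label{sec-high}

\subsection{Interior and exterior parameters}

\begin{proposition}\label{prop-int}
For every $m$, we have $\|K\|\lesssim\lambda^{-1/2}$ if $d\ge3$, and $\|K\|\lesssim\lambda^{-1/2}\log\lambda$ if $d=2$.
\end{proposition}

\begin{proof}
By \eqref{eq-factor}, $|K(x)|\lesssim\lambda^{-1/2}\bigl(1+\int_{1\le|r|\le C\lambda}\prod_j|J_{x_j}(r)|\dd r\bigr)$. Now sum \eqref{eq-product} over dyadic $R$.
\end{proof}

This settles $m<d$ for $d\ge3$, and $m=0$ for $d=2$.

\begin{proposition}\label{prop-ext}
For every $m$ and every $a\in C_c^\infty((0,\infty))$,
\[
\lambda^{1/2}|I_a(x)|\lesssim\begin{cases}\lambda^{-3/4},&d=2,\\ \lambda^{-7/6},&d=3,\\ \lambda^{-3/2}\log\lambda,&d=4,\\ \lambda^{-(2d+1)/6},&d\ge5.\end{cases}
\]
\end{proposition}

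\begin{proof}[Proof for $d\ge4$]
Substitute $r=\lambda\alpha$ and use \eqref{eq-product} for boundedly many $R\asymp\lambda$.
\end{proof}

The cases $d=2,3$ are proved in Section \ref{ssec-main}. If $m>d$, such an $a$ can be chosen equal to $1$ on $[m-d,m+d]$. So \eqref{eq-factor} gives the exterior upper bounds for all $d\ge2$.

\subsection{Endpoint parameters}\label{ssec-end}

Let $m=d\ge2$. Then $0\le E\le2d$, and $E$ vanishes only at the origin, where $\phi=|\xi|^4/8+O(|\xi|^6)$. Take a cutoff $\psi$ supported in a small ball about the origin and equal to $1$ on $\{E\le\eps\}$ for some $\eps>0$. Take $a\in C_c^\infty((0,\infty))$ equal to $1$ on $[\eps,2d]$. By Lemma \ref{lem-factor},
\[
K=K[a_\lambda(E)]+K[\psi_\lambda]+O(\lambda^{-N}),\qquad \psi_\lambda=\psi\cdot(1-a_\lambda(E)),
\]
and $\psi_\lambda$ is bounded in $C^\infty$. The first term is $O(\lambda^{-d/4})$ by Proposition \ref{prop-ext}.

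Split $\psi_\lambda$ smoothly into dyadic pieces supported in $\rho/2\le|\xi|\le2\rho$, and put $\xi=\rho y$. As $\rho\to0$, the function $\rho^{-4}\phi(\rho y)$ tends to $|y|^4/8$ in $C^\infty$ on the annulus, and this limit has positive definite Hessian there. If the ball is small enough, \eqref{eq-sp1} therefore applies to every piece, with large parameter $\lambda\rho^4$. Thus
\[
|K[\psi_\lambda](x)|\lesssim\sum_{\rho\text{ dyadic}}\rho^d\min\{1,(\lambda\rho^4)^{-d/2}\}\lesssim\lambda^{-d/4}.
\]

\section{Low-dimensional upper bounds}\label{sec-low}

\subsection{Two direct cases}

Suppose that at each point some directional derivative of $\phi$, of order between $2$ and $k$, is nonzero. Then $\|K\|\lesssim\lambda^{-1/k}$, by a finite partition of unity and van der Corput's lemma along lines. The term $x\cdot\xi$ does not affect these derivatives.

\emph{Dimension one.} With $c=\cos\xi$ and $s=\sin\xi$,
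\[
\phi''=1+mc-2c^2,\qquad\phi'''=s(4c-m).
\]
If $m=4c$, then $\phi''=1+2c^2>0$. So $\phi''=\phi'''=0$ forces $s=0$, and then $m=c=1$ and $\phi^{(4)}=3$. We may take $k=3$ if $m\ne1$, and $k=4$ if $m=1$.

\emph{Dimension two, $0<m<2$.} Here $\partial_j\partial_l\phi=\sin\xi_j\sin\xi_l+\delta_{jl}E\cos\xi_j$. If the Hessian vanished at a point, its off-diagonal entry would force one sine to vanish. The diagonal entries would then force $E$ and the other sine to vanish, so that $m\in\{0,2\}$. Hence we may take $k=2$.

\subsection{Dimensions two and three}\label{ssec-main}

It remains to prove Proposition \ref{prop-ext} for $d\in\{2,3\}$. In both cases the claim is
\begin{equation}\label{eq-goal}
|I_a(x)|\lesssim\lambda^{-d/2-1/(2d)}.
\end{equation}
Fix a compact interval $\Omega\subset(0,\infty)$ containing $\supp a$, and let $v_j=x_j/\lambda$, so that $v_1\ge\dots\ge v_d\ge0$.

We first replace each $J_{x_j}$ by $W_{x_j}$. For $\alpha\in\Omega$ and $s=\min_j|\alpha-v_j|$, Lemma \ref{lem-bessel} gives
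\[
\Bigl|\prod_jJ_{x_j}(\lambda\alpha)-\prod_jW_{x_j}(\lambda\alpha)\Bigr|\lesssim\lambda^{-d/2}s^{-d/4}\min\{1,\lambda^{-1}s^{-3/2}\}.
\]
The integral of the right side over $\Omega$ is $O(\lambda^{-d/2-(4-d)/6})$. This is admissible, because $(4-d)/6\ge1/(2d)$.

The product of the $W_{x_j}(\lambda\alpha)$ vanishes unless $\alpha>v_1$. For such $\alpha$, and signs $\sigma_j=\pm1$, put
\[
\delta=\alpha-v_1,\qquad c_j=\sqrt{1-v_j^2/\alpha^2},\qquad A=\prod_jc_j^{-1/2},\qquad
\Psi=m\alpha-\frac{\alpha^2}2+\sum_j\sigma_j\theta_{v_j}(\alpha).
\]
Writing the cosines in $W_{x_j}$ as sums of exponentials, we reduce \eqref{eq-goal} to
\begin{equation}\label{eq-reduced}
\Bigl|\int_{v_1}^\infty e^{i\lambda\Psi(\alpha)}A(\alpha)\,\alpha^{-d/2}a(\alpha)\dd\alpha\Bigr|\lesssim\lambda^{-1/(2d)},
\end{equation}
uniformly in the signs and in real $v_1\ge\dots\ge v_d\ge0$. The next lemma says that the phase oscillates more where the amplitude is larger.

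\begin{lemma}\label{lem-key}
For $d\in\{2,3\}$ and $\alpha\in\Omega$ with $\alpha>v_1$,
\[
\max_{2\le k\le d+1}\delta^k|\Psi^{(k)}(\alpha)|\gtrsim(\delta A)^{2d},
\]
with a constant depending only on $\Omega$.
\end{lemma}

\begin{proof}
Let $z_j=1/c_j$. Then $z_1\ge\dots\ge z_d\ge1$, and $\delta\asymp z_1^{-2}$ because $c_1^2=\delta(\alpha+v_1)/\alpha^2$. Define
\[
f_j=z_j-z_j^{-1},\qquad h_j=(z_j^2+2)f_j=z_j^3+z_j-2z_j^{-1},\qquad g_j=\frac{z_j^4}{z_j^2+2}.
\]
These are nonnegative increasing functions of $z_j$. Differentiation gives
\begin{equation}\label{eq-der}
\alpha c_j'=f_j,\qquad\alpha^2c_j''=-h_j,\qquad\alpha^3c_j'''=3(1+g_j)h_j .
\end{equation}
As $\Psi'=m-\alpha+\sum_j\sigma_jc_j$, it follows that
\begin{gather}
\sum_j\sigma_jf_j=\alpha+\alpha\Psi'',\label{eq-f}\\
V:=\sum_j\sigma_jh_j=-\alpha^2\Psi''',\qquad Z:=\sum_j\sigma_jg_jh_j=\alpha^2\Psi'''+\tfrac13\alpha^3\Psi^{(4)}.\notag
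\end{gather}
Moreover $h_1+h_2\ge z_1^2f_1$ and $h_1-h_2\ge(z_1^2+2)(f_1-f_2)$, so
\begin{equation}\label{eq-pair}
|\sigma_1f_1+\sigma_2f_2|\le2z_1^{-2}|\sigma_1h_1+\sigma_2h_2|.
\end{equation}

\emph{The case $d=2$.} By \eqref{eq-f} and \eqref{eq-pair}, $1\lesssim|\Psi''|+\delta|\Psi'''|$. This is enough, since $(\delta A)^4=\delta^4z_1^2z_2^2\lesssim\delta^2$.

\emph{The case $d=3$.} Now $(\delta A)^6=\delta^6z_1^3z_2^3z_3^3\lesssim\delta^3z_3^3$, so we must show that
\[
z_3^3\lesssim M:=z_1^2|\Psi''|+|\Psi'''|+z_1^{-2}|\Psi^{(4)}|.
\]
Since $g_1\ge z_1^2/3$, we have $|V|+|Z|/g_1\lesssim M$. By \eqref{eq-f} and \eqref{eq-pair},
\[
\alpha\le\alpha|\Psi''|+2(|V|+h_3)+f_3\lesssim M+h_3 .
\]
Together with $z_3^3\le1+h_3$, this gives $z_3^3\lesssim M+h_3$. So it suffices to prove $h_3\lesssim M$. We may assume that $M\le h_3$ and $|V|<h_3/2$, for otherwise there is nothing to prove.

The first assumption gives $z_3^3\lesssim h_3$. The second forces $\sigma_2=\sigma_3=-\sigma_1$, since all other signs give $|V|\ge h_3$. Hence $h_1\ge h_2+h_3-|V|\ge\frac32h_3$. The derivative of $z^3+z-2z^{-1}$ is at most $6z^2$ for $z\ge1$, so
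\[
z_3^3\lesssim h_3\le2(h_1-h_3)\le4(z_1^3-z_3^3).
\]
Thus $1-z_3/z_1\gtrsim1$. Finally $g_3/g_1\le z_3^2/z_1^2$, and therefore
\[
M\gtrsim\Bigl|V-\frac Z{g_1}\Bigr|=\Bigl(1-\frac{g_2}{g_1}\Bigr)h_2+\Bigl(1-\frac{g_3}{g_1}\Bigr)h_3\gtrsim h_3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq-reduced}]
Since $A\lesssim\delta^{-d/4}$, the integral is continuous in $v_1$, by dominated convergence in the variable $\delta$. So we may assume $v_1>v_2$.

Then, for $2\le k\le4$ and $y\in\R$, the equation $\Psi^{(k)}(\alpha)=y$ has $O(1)$ solutions, uniformly in all parameters. Indeed, $c_j^2$ is rational in $\alpha$, and by \eqref{eq-der} $\Psi^{(k)}$ is a constant plus a combination of the $\sigma_jc_j$ with rational coefficients of bounded degree. The product of $\Psi^{(k)}-y$ over all choices of signs is even in each $c_j$, so it is a rational function of bounded degree. It is not identically zero, because every factor tends to $\pm\infty$ as $\alpha\downarrow v_1$.

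For $D\in2^{\Z}$, put $B_D=D\,A(v_1+D)$. Each $c_j^2$ is nonnegative, increasing and concave on $\alpha\ge v_1$, so it at most doubles when $\delta$ doubles. Hence $A$ is nonincreasing, $A\asymp B_D/D$ for $D\le\delta\le2D$, and
\begin{equation}\label{eq-lac}
B_{2D}\ge2^{1-d/4}B_D .
\end{equation}
By Lemma \ref{lem-key} and the preceding count, the set $\{\alpha\in\Omega:D\le\delta\le2D\}$ splits into $O(1)$ intervals, on each of which $|\Psi^{(k)}|\gtrsim D^{-k}B_D^{2d}$ for a single $k\in\{2,\dots,d+1\}$. The amplitude has supremum and total variation $O(B_D/D)$ there. By the trivial bound and van der Corput's lemma, this set contributes at most a constant times
\[
B_D\min\bigl\{1,(\lambda B_D^{2d})^{-1/(d+1)}\bigr\}.
\]
Split the sum over $D$ at $B_D=\lambda^{-1/(2d)}$. By \eqref{eq-lac} and $2d>d+1$, both parts are dominated by geometric series, and the total is $O(\lambda^{-1/(2d)})$.
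\end{proof}

All the upper bounds in Theorem \ref{thm-main} are now proved.

\section{Sharpness}\label{sec-sharp}

If $\psi(\xi)=\sum_n\psi_ne^{in\cdot\xi}$ converges absolutely, then $K[\psi](x)=\sum_n\psi_nK(x+n)$, and so
\begin{equation}\label{eq-test}
|K[\psi](x)|\le\|K\|\sum_n|\psi_n|.
\end{equation}

\subsection{Interior parameters}

Let $0\le m<d$. At the point with all coordinates equal to $\arccos(m/d)$, we have $E=0$ and $\partial_1E\ne0$. Let $\psi\ge0$ be a fixed smooth bump function, positive at this point and supported near it. Using $E$ in place of $\xi_1$ and integrating out the other variables, we get $K[\psi](0)=\int e^{i\lambda s^2/2}w(s)\dd s$ with $w\in C_c^\infty(\R)$ and $w(0)>0$. By \eqref{eq-sp2} and \eqref{eq-test}, $\|K\|\gtrsim\lambda^{-1/2}$.

\subsection{The other power bounds}

We use Knapp's example, with a Fej\'er-type test function.

\begin{lemma}\label{lem-knapp}
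Let $Q\subset\{y:\sum_j|y_j|\le1/2\}$ be a convex body symmetric about $0$, and put $F(y)=\phi(\xi_*+y)-\phi(\xi_*)-\nabla\phi(\xi_*)\cdot y$. If $\lambda|F|\le1/2$ on $2Q$, then $\|K\|\ge\frac12(2\pi)^{-d}|Q|$.
\end{lemma}

\begin{proof}
Let $\psi(\xi_*+y)=|Q|^{-1}(\mathbf 1_Q*\mathbf 1_Q)(y)$. This is nonnegative, is supported where $y\in2Q$, and has integral $|Q|$. By Parseval's identity, $\sum_n|\psi_n|=1$. Choose $x\in\Z^d$ within $1/2$ of $-\lambda\nabla\phi(\xi_*)$ in each coordinate. On $\supp\psi$, the phase $x\cdot\xi+\lambda\phi$ differs by at most $1$ from its value at $\xi_*$. Hence $|K[\psi](x)|\ge(2\pi)^{-d}|Q|\cos1$, and \eqref{eq-test} applies.
\end{proof}

At $\xi_*=(\pi/2,\dots,\pi/2)$ we have $E=m+\sum_j\sin y_j$. With $L=\sum_jy_j$, this gives
\[
F(y)=\frac{L^2}2-\frac m6\sum_jy_j^3+O(|y|^4).
\]
When $d=2$, the cubic sum is $O(|L||y|^2)$. For a small fixed $\eps>0$, Lemma \ref{lem-knapp} therefore applies to each line of the following table. In the second line, $\phi''$ has a zero because $\phi$ is periodic.
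\begin{center}\small
\begin{tabular}{@{}llll@{}}\toprule
Case & $\xi_*$ & $Q$ & Order of $|Q|$\\\midrule
$m=d$ & $0$ & $|y|\le\eps\lambda^{-1/4}$ & $\lambda^{-d/4}$\\
$d=1$ & a zero of $\phi''$ & $|y|\le\eps\lambda^{-1/3}$ & $\lambda^{-1/3}$\\
$d=2$ & $(\pi/2,\pi/2)$ & $|L|\le\eps\lambda^{-1/2}$, $|y|\le\eps\lambda^{-1/4}$ & $\lambda^{-3/4}$\\
$d\ge3$ & $(\pi/2,\dots,\pi/2)$ & $|L|\le\eps\lambda^{-1/2}$, $|y|\le\eps\lambda^{-1/3}$ & $\lambda^{-(2d+1)/6}$\\\bottomrule
\end{tabular}
\end{center}
This completes the lower bounds with $p=0$.

\subsection{The logarithmic bounds}

Two cases remain: $d=2$ with $m=0$, and $d=4$ with $m>4$. In both we take $x=(n,\dots,n)$ with $n=\lfloor\lambda m\rfloor$. By \eqref{eq-factor} it suffices to show that
\begin{equation}\label{eq-log}
|I_a(x)|\gtrsim\lambda^{-d/2}\log\lambda ,
\end{equation}
where $a=1$ on $[m-d,m+d]$. For $d=4$, take $\supp a\subset(0,\infty)$. For $d=2$, take $a$ even, which makes the integrand even. So in both cases we need only integrate over $\alpha>0$. Put
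\[
v=n/\lambda,\qquad\delta=\alpha-v,\qquad\kappa=\lambda m-n\in[0,1),\qquad
\delta_0=\begin{cases}\lambda^{-1},&d=2,\\ \lambda^{-2/3},&d=4.\end{cases}
\]
Up to a constant of modulus one, the integrand is $e^{-i\lambda\delta^2/2}e^{i\kappa\delta}a(\alpha)J_n(\lambda\alpha)^d$.

The range $|\delta|\le\delta_0$ contributes $O(\lambda^{-d/2})$, by $|J_0|\le1$ if $d=2$ and by \eqref{eq-size} if $d=4$. On the rest of $\supp a$, Lemma \ref{lem-bessel} gives
\[
|J_n(\lambda\alpha)^d-W_n(\lambda\alpha)^d|\lesssim\lambda^{-d/2}\delta_0\,\delta^{-2},
\]
whose integral is again $O(\lambda^{-d/2})$. Now $W_n(\lambda\alpha)=0$ for $\delta<0$, while for $\delta>0$
\[
e^{i\kappa\delta}a(\alpha)W_n(\lambda\alpha)^d=\lambda^{-d/2}\,\frac{w_0+O(\delta)}{\delta}\,\cos^d\bigl(\lambda\theta_v(\alpha)-\pi/4\bigr).
\]
Here $w_0=2/\pi$ if $d=2$, and $w_0=2/(\pi^2v)\asymp1$ if $d=4$. Thus \eqref{eq-log} follows if, for some small fixed $\delta_1>0$,
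\[
\Bigl|\int_{\delta_0}^{\delta_1}e^{-i\lambda\delta^2/2}\cos^d\bigl(\lambda\theta_v(v+\delta)-\pi/4\bigr)\frac{\dd\delta}\delta\Bigr|\gtrsim\log\lambda .
\]

Expand $\cos^d$ into exponentials. The nonconstant terms lead to the phases $\lambda(k\theta_v-\delta^2/2)$ with $k\in\{\pm2,\pm4\}$. If $d=2$, then $\theta_v'=1$. If $d=4$, then $\theta_v'\asymp\delta^{1/2}$ and $\theta_v''\asymp\delta^{-1/2}$. In both cases, for small $\delta_1$, the derivative of the phase is monotone on $[\delta_0,\delta_1]$ and has modulus $\gtrsim1/\delta_0$. So these terms are $O(1)$ by van der Corput's lemma. The constant term is a positive multiple of
\[
\int_{\delta_0\sqrt\lambda}^{\delta_1\sqrt\lambda}e^{-is^2/2}\frac{\dd s}s=\log\frac1{\delta_0\sqrt\lambda}+O(1).
\]
The logarithm equals $\frac12\log\lambda$ for $d=2$ and $\frac16\log\lambda$ for $d=4$. This proves \eqref{eq-log}, and with it Theorem \ref{thm-main}.\qed

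\section{Appendix}

\subsection{Two standard estimates}

\emph{Van der Corput's lemma} \cite[Chapter VIII, \S1.2]{S93}. Let $\Phi$ be real and smooth on an interval $\Omega$, with $|\Phi^{(k)}|\ge\Lambda>0$. If $k=1$, assume also that $\Phi'$ is monotone. Then
\[
\Bigl|\int_\Omega e^{i\Phi}w\Bigr|\le C_k\Lambda^{-1/k}\bigl(\|w\|_{L^\infty(\Omega)}+\|w'\|_{L^1(\Omega)}\bigr).
\]

\emph{Stationary phase} \cite[\S7.7]{H83}. Let the real phase $\Phi$ and the amplitude $w$ range over bounded subsets of $C^\infty(U)$, where $U\subset\R^n$ is open. Assume that $w$ is supported in a fixed compact subset of $U$, and that $|\det\Hess\Phi|\gtrsim1$ on $U$. Then, for $\Lambda\ge1$,
\begin{equation}\label{eq-sp1}
\sup_{\zeta\in\R^n}\Bigl|\int e^{i(\zeta\cdot y+\Lambda\Phi(y))}w(y)\dd y\Bigr|\lesssim\Lambda^{-n/2}.
\end{equation}
If moreover $U$ is an interval and $\Phi'(y_*)=0$, then
\begin{equation}\label{eq-sp2}
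\int e^{i\Lambda\Phi}w=\Bigl(\frac{2\pi i}{\Lambda\Phi''(y_*)}\Bigr)^{1/2}e^{i\Lambda\Phi(y_*)}w(y_*)+O(\Lambda^{-3/2}).
\end{equation}

\subsection{Proof of Lemma \ref{lem-bessel}}\label{app-bessel}

The bound for $W_n$ holds because $r^2-n^2\ge ru$ when $r>n$. Van der Corput's lemma with $k=2,3$ gives $|J_n(r)|\lesssim r^{-1/3}$, which proves both estimates when $u\le r^{1/3}$. Otherwise put $\eta=(u/r)^{1/2}$ and $\Lambda=r\eta^3\ge1$. Since $(ru)^{-1/4}=\eta\Lambda^{-1/2}$, both estimates follow from
\[
J_n(r)-W_n(r)=O(\eta\Lambda^{-3/2}).
\]

If $n<r$, the phase $r\sin y-ny$ has the critical points $\pm y_0$, where $y_0=\arccos(n/r)\in(0,\pi/2]$ and $y_0\asymp\eta$. Fix a real $\chi\in C_c^\infty((1/2,3/2))$ equal to $1$ near $1$. In the piece with amplitude $\chi(y/y_0)$, substitute $y=y_0s$. The phase becomes $ry_0^3\Phi(s)$, where
\[
\Phi(s)=y_0^{-3}\bigl(\sin(y_0s)-y_0s\cos y_0\bigr)
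\]
is bounded in $C^\infty$ and satisfies $-\Phi''\asymp1$ on $(1/2,3/2)$. By \eqref{eq-sp2}, this piece equals
\[
(2\pi r\sin y_0)^{-1/2}e^{i(\theta_n(r)-\pi/4)}+O(\eta\Lambda^{-3/2}).
\]
The piece with amplitude $\chi(-y/y_0)$ is its complex conjugate. The two add up to $W_n(r)+O(\eta\Lambda^{-3/2})$.

The remaining amplitude is $w=1-\chi(|y|/y_0)$ if $n<r$, and $w=1$ if $n>r$. Put $q=\cos y-n/r$ and $\rho=\eta+|y|$. On $\supp w$ we have $|q|\gtrsim\rho^2$, $|q'|\le\rho$, $|q''|\le1$ and $|w^{(k)}|\lesssim\rho^{-k}$. Integrate by parts twice; by periodicity there are no boundary terms. The remaining integral is then bounded by
\[
r^{-2}\int_{-\pi}^\pi\Bigl|\Bigl(\frac{(w/q)'}q\Bigr)'\Bigr|\dd y\lesssim r^{-2}\int_\R\rho^{-6}\dd y\lesssim r^{-2}\eta^{-5}=\eta\Lambda^{-2}.
\]
This proves the lemma.\qed

\section*{AI Disclosure}

This note was written by Claude, an AI model. It has not been refereed.

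\end{document}
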